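# Subspaces of $Q$-Reflexive Banach Spaces

Claude

*Autonomous unpublished manuscript*

Suppose that every continuous polynomial on the complex Banach space $E$ is weakly continuous on bounded sets. By [4, theorem 2.9], each $P\in\mathcal P({}^dE)$ then has a unique extension $\tilde P\in\mathcal P({}^dE'')$ which is weak\* continuous on bounded sets. The formula $J_d(z\otimes\cdots\otimes z)(P)=\tilde P(z)$ defines a contraction
$$J_d:\widehat{\bigotimes}_{d,s,\pi}E''\longrightarrow\mathcal P({}^dE)',$$
whose transpose maps $\mathcal P({}^dE)''$ into $\mathcal P({}^dE'')$. Aron and Dineen [3] showed that ${}^tJ_d$ is an isomorphism if $E''$ has the Radon–Nikodym property (RNP) and the approximation property. They also gave a non-reflexive example, the James space modelled on Tsirelson's original space $T^*$.

The restrictive hypothesis here is the weak continuity. In [3], as for $T^*$ itself in [1], it comes from an absence of lower estimates. The criterion, due to Farmer [11], is that no spreading model of a normalised weakly null sequence should have a lower $q$-estimate for any $q<\infty$. This condition passes to subspaces and excludes every $l_p$, $1<p<\infty$. Further results and examples are in [6, 8, 15, 16, 19, 25], but we know of no earlier space which contains an $l_p$ and has all its spaces of polynomials reflexive. The subject has thus appeared to concern only spaces resembling $T^*$.

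We show that this is far from the case. *Every* reflexive Banach space, separable or not, is a subspace of a space $E$ for which all the spaces $\mathcal P({}^dE)$, and the space $\mathcal H_b(E)$ of entire functions of bounded type, are reflexive. We also determine exactly which spaces with separable dual are subspaces of $Q$-reflexive spaces.

**Definition 1** ([3], [11]). A Banach space $E$ is *$Q$-reflexive* if its continuous polynomials are weakly continuous on bounded sets and ${}^tJ_d$ is an isomorphism onto $\mathcal P({}^dE'')$ for every $d$. It is *polynomially reflexive* if $\mathcal P({}^dE)$ is reflexive for every $d$.

There are two obstructions which pass to subspaces. The first is well known.

**Proposition 2** ([17]; [4, proposition 2.12]). *If $l_1\hookrightarrow E$, then some continuous polynomial on $E$ fails to be weakly continuous on bounded sets. If $l_1\not\hookrightarrow E$, then each weakly sequentially continuous polynomial on $E$ is weakly uniformly continuous on bounded sets.*

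The second follows from the argument applied to $c_0$ in [3, example 7]; see also [15, 25].

**Proposition 3.** *If all continuous polynomials on $E$ are weakly continuous on bounded sets and ${}^tJ_2$ is injective, then $l_1\not\hookrightarrow E'$.*

**Proof.** Each $\psi\in\mathcal P({}^2E)'$ defines an operator $E'\to E''$, of norm at most $\|\psi\|$, through the form $(\phi,\phi')\mapsto\psi(\phi\phi')$. Since $J_2$ has dense range, these operators are all compact.

Suppose $(\phi_i)\subset E'$ is equivalent to the basis of $l_1$. The weak\* continuous mapping $z\mapsto(z(\phi_i))_i$ takes a ball of $E''$ onto a set containing $\{-1,1\}^{\mathbb N}$. Lift Haar measure to a Radon measure $\nu$ on this ball, and let $\psi(P)=\int\tilde P\,d\nu$. Then $\psi(\phi_i\phi_j)=\delta_{ij}$, so the associated operator is not compact. ∎

Our main result is the following.

**Theorem 4.** *Let $Y$ be a Banach space.*

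*(a) If $Y$ is reflexive, then it is isometric to a subspace of a $Q$-reflexive space $E$ all of whose projective tensor powers are reflexive. In particular, $E$ is polynomially reflexive.*

*(b) $Y$ is isometric to a subspace of a space $E$ on which all continuous polynomials are weakly continuous on bounded sets if and only if $l_1\not\hookrightarrow Y$.*

*(c) There is a space $E$ as in (b) for which every ${}^tJ_d$ is injective if and only if $l_1\not\hookrightarrow Y'$.*

*(d) Suppose that $Y'$ is separable, or that $Y''$ has the metric approximation property. Then $Y$ is isometric to a subspace of a $Q$-reflexive space if and only if $l_1\not\hookrightarrow Y'$.*

Copies of $l_1$ lift through quotient mappings, so the conditions are necessary by propositions 2 and 3. For the same reason $l_1\not\hookrightarrow Y'$ implies $l_1\not\hookrightarrow Y$. An equivalent norm on a subspace extends to an equivalent norm on the whole space, so it remains to construct isomorphic embeddings.

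We place $Y$ in $C(B_{Y'})$ and enlarge its unit ball repeatedly by applying Lipschitz functions of many variables. We then interpolate by the method of Davis, Figiel, Johnson and Pełczyński [9], with $T^*$ in place of $l_2$. Changing the outer norm in that method is a familiar device (see for instance [2]). The main new step is proposition 8, where the slow growth of Riesz products in the resulting space forces multilinear forms to be weakly sequentially continuous.

Call a set *weakly precompact* if each sequence in it has a weakly Cauchy subsequence. By Rosenthal's theorem, the unit ball $B_X$ has this property exactly when $l_1\not\hookrightarrow X$. We use three further facts.

(i) The closed absolutely convex hull of a weakly precompact set is weakly precompact [24].

(ii) If $l_1\not\hookrightarrow X$, each point in the weak closure of a bounded subset of $X$ is the weak limit of a sequence from that subset. This is in [24] for separable $X$, and Kaplansky's countable tightness theorem gives the general case.

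(iii) If $l_1\not\hookrightarrow X$, each weak\* compact convex subset of $X'$ is the norm closed convex hull of its extreme points [18].

The space $T^*$ is reflexive and has a normalised $1$-unconditional basis $(t_n)_{n\ge1}$ on which the right shift is bounded. Moreover,
$$\|b_1+\cdots+b_k\|\le2\max_i\|b_i\|\tag{1}$$
for successive blocks $b_1,\dots,b_k$ supported beyond $k$. For all this see [7].

Let $K$ be a non-empty set. We write $|\cdot|_K$ for the norm of $l_\infty(K)$, $U$ for its closed unit ball, and $\Delta$ for the closed unit disc. Put $k_n=2^{n^2}$. Let $\mathcal F_n$ be the uniformly compact set of functions $\Phi:\Delta^{k_n}\to\Delta$ which are $k_n$-Lipschitz for the $l_1$ distance.

**Definition 5.** A *scale* on $K$ is a sequence $W=(W_n)_{n\ge1}$ of non-empty, uniformly closed, absolutely convex subsets of $U$ such that
$$V_n:=\{\Phi(w_1,\dots,w_{k_n}):\Phi\in\mathcal F_n,\ w_i\in W_n\}\subset W_{n+1}.$$
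It is *generated by $W_1$* if each $W_{n+1}$ is the uniformly closed convex hull of $V_n$. It is *continuous* if $K$ is a compact Hausdorff space and each $W_n$ lies in $C(K)$.

The sets $W_n$ increase, and a product of at most $k_n$ members of $W_n$ lies in $W_{n+1}$. Let $\|\cdot\|_n$ be the gauge of $2^nW_n+2^{-n}U$, so that
$$2^{-n-1}|f|_K\le\|f\|_n\le2^n|f|_K.$$
We define $E(W)$ to be the space of those $f\in l_\infty(K)$ for which $\sum_n\|f\|_nt_n$ converges, and put
$$\|f\|=\Big\|\sum_{n\ge1}\|f\|_nt_n\Big\|_{T^*},\qquad \tau_m(f)=\Big\|\sum_{n\ge m}\|f\|_nt_n\Big\|_{T^*}.$$
As the diagonal of a $T^*$-sum, $E(W)$ is a Banach space. We have $|f|_K\le4\|f\|$, and $\tau_m(f)$ decreases to $0$.

**Proposition 6.** *(a) If $w\in W_m$ and $r\ge m$, then $\|w\|\le2^r|w|_K+2^{1-r}$. Hence $\|w\|\le2^{m+1}$, and uniformly null sequences in $W_m$ are norm null in $E(W)$.*

*(b) For each $m$, every $f\in E(W)$ can be written as $f=u+v$ with*
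$$u\in2^{m+1}\|f\|_mW_m,\qquad|v|_K\le2^{1-m}\|f\|_m,\qquad\|v\|\le7\tau_m(f).$$
*In particular, $\bigcup_mW_m$ spans a dense subspace of $E(W)$.*

**Proof.** For (a), use $\|w\|_n\le2^n|w|_K$ when $n<r$, and $\|w\|_n\le2^{-n}$ when $n\ge r$.

The definition of $\|f\|_m$ gives $u$ and $v$ with the first two properties in (b). They satisfy
$$\|v\|_n\le2^{1+n-m}\|f\|_m\quad(n\le m),\qquad\|u\|_n\le2^{1+m-n}\|f\|_m\quad(n>m).\tag{2}$$
Using $\|v\|_n\le\|f\|_n+\|u\|_n$ for $n>m$, we get $\|v\|\le6\|f\|_m+\tau_{m+1}(f)\le 7\tau_m(f)$. ∎

We refer to (b) as *splitting $f$ at level $m$*. It shows that $E(W)\subset C(K)$ when the scale is continuous.

We next need an inequality of Markov type at the cusp of a cardioid. The proof is the classical Bernstein–Walsh argument.

**Proposition 7.** *Let $p$ be a polynomial of degree at most $k$ in one complex variable, with values in a normed space. If $\|p(a^2)\|\le M$ whenever $|1+a|\le1$, then*
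$$\|p'(0)\|\le c(k)M,\qquad\text{where } c(k)=e^2\big(1+\log(2k+1)\big)^2 .$$

**Proof.** We may suppose that $p$ is scalar valued and $k\ge1$. The bound also holds when $|1-a|\le1$. Putting $\zeta=1/a$, we find that $|p(\zeta^{-2})|\le M$ for $|\operatorname{Re}\zeta|\ge1/2$.

The function $p(\zeta^{-2})\tan^{2k}(\pi\zeta/2)$ has a removable singularity at $0$, and is bounded and holomorphic on the strip $|\operatorname{Re}\zeta|\le1/2$. On the edges of the strip the tangent has modulus $1$. By the Phragmén–Lindelöf principle the function is bounded by $M$ on the strip.

Let $R=1+\log(2k+1)$. If $\zeta$ is in the strip and $|\zeta|=R$, then $|\operatorname{Im}\zeta|\ge\log(2k+1)$, and so
$$|\tan(\pi\zeta/2)|\ge\tanh\big(\pi|\operatorname{Im}\zeta|/2\big)\ge\tanh\big(\tfrac12\log(2k+1)\big)=\frac k{k+1}.$$
Thus $|p(w)|\le(1+1/k)^{2k}M\le e^2M$ on the whole circle $|w|=R^{-2}$. Cauchy's inequality completes the proof. ∎

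By a *random vector* we mean an $E(W)$-valued function on a finite probability space, and $\mathbb E$ denotes the mean. We call a sequence $(\xi_j)_j$ of random vectors *thin* if it is of one of the following two types.

(I) For some $m$, all values of all the $\xi_j$ are non-negative functions in $W_m$, and $|\mathbb E\xi_j|_K\to0$.

(II) For some $C$, all values of all the $\xi_j$ have norm at most $C$. Moreover, for each fixed $k$, the probability that the sum of $k$ independent copies of $\xi_j$ has norm greater than $C$ tends to $0$ as $j\to\infty$.

**Proposition 8.** *Let $W$ be any scale and let $(\xi^1_j)_j,\dots,(\xi^d_j)_j$ be thin sequences, where $\xi_j^1,\dots,\xi_j^d$ are defined on the same probability space $\Omega_j$. Then*
$$\big\|\mathbb E\,\xi^1_j\otimes\cdots\otimes\xi^d_j\big\|_\pi\longrightarrow0 .$$

**Proof.** We use induction on $d$. Let $d=1$. For type (I) apply proposition 6(a) to $\mathbb E\xi_j\in W_m$. For type (II) we have $\limsup_jk\|\mathbb E\xi_j\|\le C$ for every $k$.

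Let $d\ge2$, and choose $m$ and $C$ which serve for all $d$ sequences. Fix $n>m$ such that $M:=2^{n+2}\ge2C$, and put $k=k_n$. For $F\subset\{1,\dots,k\}$ we define a random vector $\xi^s_{j,F}$ on the product space $\Omega_j^k$.

- For type (I), let $\xi^s_{j,F}(\omega)=\prod_{i\in F}\xi^s_j(\omega_i)$, the empty product being $1$.
- For type (II), let $\xi^s_{j,F}(\omega)=\xi^s_j(\omega_i)$ if $F=\{i\}$, and let it be $0$ if $F$ is not a singleton.

For $|1+a|\le1$ put
$$R^s_j(a)=\sum_Fa^{|F|}\xi^s_{j,F}.$$
For type (I) this is the Riesz product $\prod_{i\le k}(1+a\xi^s_j(\omega_i))$. The function $\zeta\mapsto1+a|\zeta|$ is $2$-Lipschitz and maps $\Delta$ into $\Delta$. Hence each factor lies in $W_{m+1}\subset W_n$, the product lies in $W_{n+1}$, and its norm is at most $M$. For type (II) the norm is always at most $2kC$. It is at most $2C\le M$ outside an event which does not depend on $a$ and whose probability tends to $0$. Consequently, as $j\to\infty$,
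$$\Big\|\sum_{F_1,\dots,F_d}a_1^{|F_1|}\cdots a_d^{|F_d|}\ \mathbb E\bigotimes_{s=1}^d\xi^s_{j,F_s}\Big\|_\pi=\Big\|\mathbb E\bigotimes_{s=1}^dR^s_j(a_s)\Big\|_\pi\le M^d+o(1),\tag{3}$$
uniformly for $|1+a_s|\le1$.

We claim that each term in which the sets $F_s$ are not all equal tends to $0$. We may assume that $F_s$ is a singleton for each $s$ of type (II). Choose $i$ for which $I=\{s:i\in F_s\}$ is a non-empty proper subset of $\{1,\dots,d\}$. Fix the variables $\omega_l$, $l\ne i$, and average over $\omega_i$ alone. For each $j$, choose the fixed variables so as to maximise the norm of this average.

The factors with $s\notin I$ are now constant, and bounded independently of $j$. A factor with $s\in I$ of type (II) is $\xi^s_j(\omega_i)$. One of type (I) is $g^s_j\xi^s_j(\omega_i)$ for a fixed function $0\le g_j^s\le1$, and takes its values in $W_{n+1}$. So the factors with $s\in I$ form thin sequences, and the induction hypothesis proves the claim.

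The number of terms in (3) does not depend on $j$. It follows that the polynomials
$$p_j(w)=\sum_Fw^{|F|}\ \mathbb E\bigotimes_{s=1}^d\xi^s_{j,F},$$
which have degree at most $k$, satisfy $\|p_j(a_1\cdots a_d)\|_\pi\le M^d+o(1)$ uniformly for $|1+a_s|\le1$. Take $a_1=a_2=a$ and $a_s=-1$ for $s>2$, and apply proposition 7 to $p_j((-1)^dw)$. Since $p_j'(0)=k\,\mathbb E\,\xi_j^1\otimes\cdots\otimes\xi^d_j$, we obtain
$$\limsup_j\big\|\mathbb E\,\xi^1_j\otimes\cdots\otimes\xi^d_j\big\|_\pi\le\frac{c(k_n)\,2^{d(n+2)}}{k_n}.$$
As $k_n=2^{n^2}$, the right hand side tends to $0$ when $n\to\infty$. ∎

**Proposition 9.** *Let $W$ be a continuous scale and let $B$ be a continuous $d$-linear form on $E(W)$. If $(f^1_j)_j,\dots,(f^d_j)_j$ are bounded sequences in $E(W)$ which tend to $0$ pointwise on $K$, then $B(f^1_j,\dots,f^d_j)\to0$. In particular, all continuous multilinear forms on $E(W)$ are weakly sequentially continuous.*

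**Proof.** We first decompose a single pointwise null sequence $(f_j)$ in the unit ball. Let $\eta>0$. Passing to a subsequence, we may suppose that $\alpha_n=\lim_j\|f_j\|_n$ exists for every $n$. The basis of $T^*$ is boundedly complete, so $\|\sum_{n\ge m}\alpha_nt_n\|<\eta$ for some $m$. Passing to a further subsequence, we have
$$\Big\|\sum_{n=m}^{m+j}\|f_j\|_nt_n\Big\|<\eta\qquad\text{for all }j.$$
Split $f_j=u_j+v_j$ at level $m+j$. Then $\|v_j\|\le7$ and $|v_j|_K\to0$, so $(u_j)$ is pointwise null. By (2),
$$\tau_m(u_j)\le\eta+6\|f_j\|_{m+j}\le7\eta.$$
Splitting $u_j$ at level $m$ now gives
$$u_j=14\eta\,2^mw_j+v'_j,\qquad w_j\in W_m,\quad|v'_j|_K\le14\eta\,2^{-m},\quad\|v'_j\|\le49\eta .$$
Hence $\limsup_j|w_j(x)|\le4^{-m}$ for each $x\in K$.

Let $\rho$ be the radial retraction of $\Delta$ onto $4^{-m}\Delta$. Both $\rho(w_j)$ and $g_j=w_j-\rho(w_j)$ lie in $W_{m+1}$, and $(g_j)$ is pointwise null. Proposition 6(a), with $r=m+1$, gives $\|\rho(w_j)\|\le3\cdot2^{-m}$. Thus
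$$f_j=14\eta\,2^mg_j+v_j+e_j,\qquad\|e_j\|\le91\eta .$$
The positive and negative parts of the real and imaginary parts of $g_j$ are pointwise null and lie in $W_{m+2}$.

Now suppose that the first assertion of the proposition fails. We pass to a subsequence on which $B(f_j^1,\dots,f_j^d)$ is bounded away from $0$, decompose each of the $d$ sequences with a small $\eta$, discard the terms $e_j$, and expand by multilinearity. After taking a further subsequence, we may therefore assume that $B(f^1_j,\dots,f^d_j)\to\beta\ne0$ and that each $(f^s_j)_j$ is either

- (I′) a pointwise null sequence of non-negative functions in some $W_m$, or
- (II′) a bounded sequence with $|f^s_j|_K\to0$.

In case (II′) the vectors $\sum_n\|f^s_j\|_nt_n$ are bounded and tend to $0$ coordinatewise. We may suppose that they are within $2^{-j}$ of successive blocks, the $j$th being supported beyond $j$. By (1) there is a constant $C$ such that
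$$\|f^s_{j_1}+\cdots+f^s_{j_k}\|\le C\qquad\text{whenever }k\le j_1<\cdots<j_k.\tag{4}$$

Let $h_j$ be the sum of those $f^s_j$ which fall under (I′). Then $(h_j)$ is weakly null in $C(K)$. By Mazur's theorem there is a finitely supported probability $\mu_j$ on $\{j,j+1,\dots\}$ with $|\sum_l\mu_j(l)h_l|_K\le1/j$. By averaging $j$ such probabilities with disjoint supports, we may also suppose that $\mu_j(l)\le1/j$ for all $l$.

Define $\xi^s_j(l)=f^s_l$ on this probability space. In case (I′) the sequence $(\xi^s_j)_j$ is thin of type (I). In case (II′) it is thin of type (II) by (4), since $k$ independent samples from $\mu_j$ are distinct with probability at least $1-k^2/j$. Proposition 8 shows that $\sum_l\mu_j(l)B(f^1_l,\dots,f^d_l)\to0$. But these averages tend to $\beta$, which is a contradiction.

For the last assertion, write each weakly convergent sequence as its limit plus a weakly null sequence, expand, and apply the first assertion in degrees at most $d$. ∎

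**Corollary 10.** *Let $W$ be a continuous scale and let $E=E(W)$.*

*(a) If each $W_n$ is weakly precompact in $C(K)$, then $l_1\not\hookrightarrow E$ and all continuous polynomials on $E$ are weakly continuous on bounded sets.*

*(b) If each $W_n$ is weakly compact in $C(K)$, then all projective tensor powers of $E$ are reflexive and $E$ is $Q$-reflexive.*

**Proof.** We have $B_E\subset2^{m+1}W_m+2^{1-m}U$ for all $m$. By a diagonal argument, each sequence in $B_E$ therefore has a subsequence $(f_j)$ converging pointwise to some $f$. Applying proposition 9 with $d=1$ to differences, we see that $(f_j)$ is weakly Cauchy in $E$. Together with propositions 2 and 9, this proves (a).

In case (b), $f$ is within $2^{1-m}$ of a continuous function for every $m$. So $f$ is continuous and $f_j\to f$ weakly in $C(K)$. By weak lower semicontinuity of continuous norms on $C(K)$ we have $f\in B_E$. By proposition 9, $f_j\to f$ weakly in $E$. Hence $E$ is reflexive.

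Every continuous multilinear form on $E$ now attains its norm. By James's theorem the projective tensor powers of $E$ are reflexive, and hence so are the symmetric ones. Finally, $J_d$ is the canonical mapping of $\widehat\bigotimes_{d,s,\pi}E$ onto its bidual. ∎

**Proof of theorem 4(a) and (b).** Let $K=B_{Y'}$ with its weak\* topology, and regard $Y$ as a subspace of $C(K)$. The *scale of $Y$* is the continuous scale generated by
$$W_1=\{y+c:\ y\in Y,\ c\in\mathbb C,\ \|y\|_Y+|c|\le1\}.$$
By proposition 6(a), $\frac14\|y\|_Y\le\|y\|\le4\|y\|_Y$, so $Y$ embeds in $E(W)$.

A bounded sequence in $C(K)$ is weakly Cauchy exactly when it converges pointwise, and it converges weakly when the limit is also continuous. Since $\mathcal F_n$ is compact, $V_n$ is weakly compact, or weakly precompact, whenever $W_n$ is. The same then holds for $W_{n+1}$, by Krein's theorem or by (i). The set $W_1$ is weakly compact if $Y$ is reflexive, and weakly precompact if $l_1\not\hookrightarrow Y$. Now apply corollary 10. ∎

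We turn to the bidual. From now on a bar denotes closure for pointwise convergence on $K$, and compactness of subsets of $l_\infty(K)$ refers to this topology. If $W$ is a scale, then so is $\overline W=(\overline W_n)$, and
$$\overline V_n=\{\Phi(f_1,\dots,f_{k_n}):\Phi\in\mathcal F_n,\ f_i\in\overline W_n\}.$$

**Proposition 11.** *Let $W$ be a continuous scale such that $l_1\not\hookrightarrow E=E(W)$. For $z\in E''$ and $x\in K$ let $\hat z(x)=z(\delta_x)$. Then $z\mapsto\hat z$ is an isometry of $E''$ onto $E(\overline W)$. On bounded sets it carries the weak\* topology to the topology of pointwise convergence.*

**Proof.** Let $\iota:E\to C(K)$ be the inclusion, and let $A_n=(C(K),\|\cdot\|_n)$. As in [9], $E$ is the diagonal of the $T^*$-sum of the $A_n$, and $E''$ lies in the diagonal of the $T^*$-sum of the $A_n''$. So $\iota''$ is injective and
$$\|z\|=\Big\|\sum_n\|\iota''z\|_{A_n''}\,t_n\Big\|.$$
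The extreme points of $\iota'(B_{C(K)'})$ are unimodular multiples of point evaluations. By (iii), it follows that $\|\iota''z\|=|\hat z|_K$. Thus $z\mapsto\hat z$ is injective, and by compactness it is a homeomorphism on each ball. It therefore maps the weak\* closure $W_n^*$ of $W_n$ in $E''$ onto $\overline W_n$.

The unit ball of $A_n''$ is $2^n\iota''(W_n^*)+2^{-n}B_{C(K)''}$. Hence $\|\iota''z\|_{A_n''}$ is the $n$th gauge of $\hat z$ for the scale $\overline W$, and our mapping is an isometry into $E(\overline W)$. Its range contains every $\overline W_n$, so it is onto by proposition 6(b). ∎

We identify $E''$ with $E(\overline W)$, and consider the following condition.

(S) *Every sequence in $K$ has a subsequence along which all functions in $\bigcup_n\overline W_n$ converge.*

Conclusions like the next one are usually obtained from the RNP of $E''$, or from the absence of $l_1$ in the injective tensor powers of $E'$ (see [3, 5]). Here proposition 8 takes the place of these hypotheses.

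**Proposition 12.** *Let $W$ be a continuous scale which satisfies (S) and is such that $l_1\not\hookrightarrow E=E(W)$. Then $J_d$ has dense range, that is, ${}^tJ_d$ is injective, for every $d$.*

**Proof.** Let $\mathcal L_d$ be the space of continuous $d$-linear forms on $E$. Regard $B\in\mathcal L_d$ as a polynomial on $E^d$. By propositions 9 and 2, it extends to a form $\tilde B$ on $E''$ which has the same norm and is jointly weak\* continuous on bounded sets. Let $N_d\subset\mathcal L_d'$ be the closed span of the functionals $B\mapsto\tilde B(z_1,\dots,z_d)$. By polarisation and the Hahn–Banach theorem it suffices to prove that $N_d=\mathcal L_d'$. This is clear for $d=1$, and we use induction.

The space $\mathcal L_d'$ is spanned by the functionals $\phi(B)=\int\tilde B\,d\nu$, where $\nu$ is a Radon probability on $(B_{E''})^d$. Let $\epsilon>0$. The functions $\tau_m$ on $E(\overline W)$ are lower semicontinuous for pointwise convergence, and decrease to $0$. So for some $m$ the compact set $\{\max_s\tau_m(z_s)\le\epsilon\}$ has measure greater than $1-\epsilon$. Splitting at level $m$ on this set gives
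$$|\phi(B)|\le2^{d(m+1)}\sup_{(\overline W_m)^d}|\tilde B|+\epsilon'\|B\|,\qquad\epsilon'=\epsilon+(1+7\epsilon)^d-1 .$$
By the Hahn–Banach theorem, $\phi$ is within $\epsilon'$ of a functional given by a complex Radon measure on $(\overline W_m)^d$. We may therefore suppose that $\nu$ is a Radon probability on $\Omega=(\overline W_m)^d$.

By (S) and dominated convergence, the functions $(z_1,\dots,z_d)\mapsto z_s(x)$, where $x\in K$ and $s\le d$, form a relatively compact subset of $L_1(\nu)$. For a finite Borel partition $\sigma$ of $\Omega$, let $z_s^\sigma$ be the $\overline W_m$-valued function which on each non-null cell equals the average of $z_s$ over that cell. Conditional expectations converge to the identity uniformly on compact subsets of $L_1(\nu)$. So there are partitions $\sigma_j$ with
$$\sup_{x\in K}\int|z_s(x)-z_s^{\sigma_j}(x)|\,d\nu\le1/j\qquad(s\le d).\tag{5}$$
Put
$$\phi_j(B)=\int\tilde B\big(z_1-z_1^{\sigma_j},\dots,z_d-z_d^{\sigma_j}\big)\,d\nu .$$
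On expanding, $\phi-\phi_j$ becomes a finite sum of integrals over cells, in each of which some argument of $\tilde B$ is a fixed vector of $E''$. Such an integral is a continuous linear functional of the $(d-1)$-linear form obtained by fixing that argument. By the induction hypothesis it belongs to $N_d$. Thus $\phi-\phi_j\in N_d$, and it remains to show that $\|\phi_j\|\to0$.

Choose $B_j$ in the unit ball of $\mathcal L_d$ with $|\phi_j(B_j)|\ge\|\phi_j\|-1/j$. The form $\tilde B_j$ is uniformly continuous on the compact set $(2\overline W_m)^d$. Hence there is a finite Borel refinement $\sigma_j'$ of $\sigma_j$ for which the random vectors $\eta^s_j=z_s^{\sigma_j'}-z_s^{\sigma_j}$ satisfy
$$|\phi_j(B_j)-\mathbb E\,\tilde B_j(\eta^1_j,\dots,\eta^d_j)|\le1/j .$$
They take values in $2\overline W_m$. Conditional expectations are contractions on $L_1(\nu)$, so (5) gives $\sup_x\mathbb E|\eta^s_j(x)|\le1/j$. The positive and negative parts of the real and imaginary parts of $\eta^s_j/2$ therefore form thin sequences of type (I) for the scale $\overline W$. By proposition 8, $\|\mathbb E\,\eta^1_j\otimes\cdots\otimes\eta^d_j\|_\pi\to0$, and so $\|\phi_j\|\to0$. ∎

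**Proof of theorem 4(c).** We first make an observation about a scale generated by $W_1$. Each member of $\overline W_{n+1}$ is the barycentre of a Radon probability on $\overline V_n$. Induction and dominated convergence therefore give:

(6) *If all functions in $\overline W_1$ converge along a sequence in $K$, then so do all functions in $\bigcup_n\overline W_n$.*

For the scale of $Y$ we have $\overline W_1=\{z+c:z\in Y'',\ \|z\|+|c|\le1\}$. Thus (6) applies to every sequence in $K$ which is weakly Cauchy in $Y'$. If $l_1\not\hookrightarrow Y'$, then (S) holds. We have already seen that $l_1\not\hookrightarrow E(W)$ in this case, so proposition 12 applies. ∎

The step from injectivity to bijectivity is known (see [19, 6]), and we recall the short argument. Suppose that $X''$ has the $\lambda$-bounded approximation property. For finite-dimensional $Z$ we have $L(X'',Z)=L(X,Z)''$ isometrically. By Goldstine's theorem, the identity of $X''$ can thus be approximated on finite sets by *weak\* continuous* finite rank operators $R$ with $\|R\|\le\lambda$.

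**Corollary 13.** *If, in proposition 12, $E''$ has the $\lambda$-bounded approximation property, then $E$ is $Q$-reflexive and $\|J_d^{-1}\|\le\lambda^d$.*

**Proof.** Let $Q\in\mathcal P({}^dE'')$, let $R$ be as above, and put $P=Q\circ R|_E$. Then $\|P\|\le\lambda^d\|Q\|$ and $\tilde P=Q\circ R$. For a finite symmetric tensor $u$, we can choose $R$ so that $J_d(u)(P)$ is as close as we wish to $\langle u,Q\rangle$. Hence $\|J_du\|\ge\lambda^{-d}\|u\|$. By proposition 12, $J_d$ is onto. ∎

It remains to arrange the approximation property. Call a linear mapping $R:E(\overline W)\to l_\infty(K)$ *admissible* if $|Rf|_K\le|f|_K$ for all $f$, and $R(\overline W_n)\subset\overline W_{n+1}$ for all $n$. Such a mapping satisfies
$$\|Rf\|_1\le8\|f\|,\qquad\|Rf\|_{n+1}\le2\|f\|_n.$$
Since the shift on $T^*$ is bounded, the admissible mappings are uniformly bounded operators on $E(\overline W)$. If $f\in\overline W_m$, then $Rf-f\in2\overline W_{m+1}$. By proposition 6, $E(\overline W)$ therefore has the bounded approximation property whenever the following holds.

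(A) *For each $m$, each finite set $F\subset\overline W_m$ and each $\epsilon>0$, there is an admissible $R$ which is a norm limit of finite rank operators and satisfies $|Rf-f|_K\le\epsilon$ for $f\in F$.*

**Proposition 14.** *If $l_1\not\hookrightarrow Y'$ and $Y''$ has the metric approximation property, then the scale of $Y$ satisfies (A).*

**Proof.** We first show that each $f\in\overline W_m$ is uniformly continuous on $K$ for the weak topology of $Y'$. If not, then (ii) provides $x_i,x'_i\in K$ with $x_i-x'_i\to0$ weakly and $\inf_i|f(x_i)-f(x'_i)|>0$. We may suppose that $(x_i)$ is weakly Cauchy. Then $x_1,x_1',x_2,x_2',\dots$ is weakly Cauchy, which contradicts (6). By density, all members of $E(\overline W)$ are weakly continuous on $K$.

Given $F$ and $\epsilon$, choose $z_1,\dots,z_r\in B_{Y''}$ and $0<\eta<1$ such that $|f(x)-f(x')|\le\epsilon$ whenever $f\in F$ and $\max_i|z_i(x-x')|\le3\eta$. There is a non-zero finite rank contraction $S$ on $Y'$ with $\|S'z_i-z_i\|\le\eta$ for all $i$. Let $Z$ be its range, and let $\chi$ be a smooth probability density on $Z$ supported in $\eta B_Z$. Define
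$$Rf(x)=\int_{\eta B_Z}f\big((1-\eta)Sx+v\big)\chi(v)\,dv=\int_{B_Z}f(u)\,\chi\big(u-(1-\eta)Sx\big)\,du .$$
Then $|Rf-f|_K\le\epsilon$ for $f\in F$.

For $\|v\|\le\eta$, composition with $x\mapsto(1-\eta)Sx+v$ takes $z+c$ to $(1-\eta)S'z+(z(v)+c)$, and so it preserves $\overline W_1$. This composition is linear and pointwise continuous, and it commutes with the functions $\Phi$. It therefore preserves every $\overline W_n$. These sets are compact and convex, so $R$ is admissible.

Let $R_q$ be obtained by replacing $\chi$ in the last integral by a polynomial $q$ in the real coordinates of $Z$. Then $R_q$ has finite rank. We have $(R-R_q)f=\psi\circ S$, where the supremum and the Lipschitz constant of $\psi$ on $B_Z$ are at most a fixed multiple of $\|\chi-q\|_{C^1(2B_Z)}|f|_K$.

The coordinates of $S$ are multiples of members of $\overline W_1$. By Lipschitz extension there are thus $n$ and $C$, depending only on $S$, such that $\psi\circ S\in C\overline W_n$ for every $1$-Lipschitz $\psi:B_Z\to\Delta$. Hence $R_q$ acts on $E(\overline W)$, and $\|R-R_q\|\to0$ as $q\to\chi$ in $C^1(2B_Z)$. ∎

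When $Y'$ is separable we need no approximation hypothesis, but we must enlarge the scale. The idea of adjoining finite rank approximations inside $C(K)$ before interpolating comes from Zippin's embedding theorem [26] and its proof in [14]. Here the approximations have to work on the bidual.

**Proposition 15.** *If $Y'$ is separable, then $Y$ embeds in $E(W)$ for some continuous scale $W$ which consists of weakly precompact sets and satisfies (A). If also $l_1\not\hookrightarrow Y'$, then this scale satisfies (S).*

**Proof.** By the Kadec–Klee renorming theorem [22, proposition 1.b.11], we may suppose that a weak\* convergent sequence in $Y'$ converges in norm whenever its norms converge to the norm of the limit. Let $K=B_{Y'}$ with its weak\* topology, and let $(y_i)$ be dense in $B_Y$. For $x\in K$, let $h_l(x)$ be the norm of the restriction of $x$ to $Y_l=\operatorname{span}(y_1,\dots,y_l)$. The functions $h_l$ are continuous and increase to $h(x)=\|x\|$. Put
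$$N_j(x)=\{x'\in K:\ |x'(y_i)-x(y_i)|\le2^{-j}\text{ for }i\le j,\ \ \|x'\|\le\|x\|+2^{-j}\}.$$
These sets contain $x$ and decrease with $j$. By the choice of norm, their diameters tend to $0$ for each $x$. Also $N_{j+1}(x')\subset N_j(x)$ whenever $\|x'-x\|\le2^{-j-1}$.

Let $(G_n)$ be the scale generated by the closed absolutely convex hull $G_1$ of $B_Y\cup\{h_l:l\ge1\}$. Each $G_n$ is uniformly Lipschitz for the norm metric on $K$. For each $j$, fix a finite Lipschitz partition of unity $(\psi_{j,\alpha})_\alpha$ on $\Delta^{2j+1}$ whose supports have diameter at most $2^{-j}$ in the supremum metric. Let
$$H_j=\Big\{\sum_\alpha c_\alpha\psi_{j,\alpha}(g_1,\dots,g_{2j+1}):\ c_\alpha\in\Delta,\ g_i\in G_j\Big\}.$$
Each $H_j$ is contained in some $G_r$.

We define $W$ recursively, starting from $W_1=G_1$. Given $W_n$, let $D_{n,j}$ consist of those $g\in H_j$ for which there is an $f\in\overline W_n$ with
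$$g(x)\in\operatorname{conv}f(N_j(x))\qquad\text{for all }x\in K.\tag{7}$$
Let $D_n=\bigcup_jD_{n,j}$, and let $W_{n+1}$ be the uniformly closed convex hull of the balanced set $V_n\cup D_n$. This is a continuous scale with $B_Y\subset W_1$, so $Y$ embeds in $E(W)$.

Let $\mathcal A$ be the uniform closure of $\bigcup_r\overline G_r$. We prove by induction that

(8) *$W_n$ is equicontinuous at each point of $K$ for the norm metric, and $\overline W_n\subset\mathcal A$.*

This is clear for $n=1$. Suppose it holds for $n$. Then $V_n$ and $\overline W_n$ are equicontinuous, and hence
$$\epsilon_j(x):=\sup_{f\in\overline W_n}\operatorname{diam}f(N_j(x))\longrightarrow0\qquad(x\in K).$$
If $g\in D_{n,i}$ with $i>j$, and $\|x'-x\|\le2^{-j-1}$, then (7) gives $|g(x')-g(x)|\le\epsilon_j(x)$. The set $H_1\cup\dots\cup H_j$ is uniformly Lipschitz. So $D_n$ is equicontinuous at $x$, and therefore $W_{n+1}$ is also.

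Relation (7) also gives $|g(x)-f(x)|\le\epsilon_j(x)$. It follows that $\overline D_n\subset\overline W_n\cup\bigcup_j\overline H_j\subset\mathcal A$. The functions $\Phi$ are uniformly continuous, so $\overline V_n\subset\mathcal A$. Any $f\in\overline W_{n+1}$ is the barycentre of a Radon probability on $\overline V_n\cup\overline D_n$. For $0<\epsilon<1$, the increasing compact convex sets $\overline G_r+\epsilon U$ cover $\mathcal A$, so one of them has measure greater than $1-\epsilon$. Then $f$ is within $3\epsilon$ of $\overline G_r$. This proves (8).

Since $K$ is norm separable, (8) and Ascoli's argument show that each sequence in $W_n$ has a pointwise convergent subsequence. So $W_n$ is weakly precompact.

Suppose that $l_1\not\hookrightarrow Y'$. Each sequence in $K$ then has a weakly Cauchy subsequence along which $h$ converges. The members of $\overline G_1$ are barycentres of probabilities on the compact set $B_{Y''}\cup\Delta\cdot\{h,h_1,h_2,\dots\}$, so they converge along this subsequence. By (6), applied to $(G_n)$, all members of $\mathcal A$ do so too. Thus (S) follows from (8).

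We now verify (A). By (8), and because admissible mappings are contractions for $|\cdot|_K$, it suffices to do the following. Given $j$ and $f_1,\dots,f_j\in\overline G_j$, we find an admissible $R$ of finite rank with $|Rf_i-f_i|_K\le2^{-j}$ for all $i$. Write $\psi_\alpha=\psi_{j,\alpha}$ and
$$\theta=(y_1,\dots,y_j,h,f_1,\dots,f_j):K\to\Delta^{2j+1}.$$
Say that $x\in K$ *fits* a point $(a,t,b)\in\Delta^j\times\Delta\times\Delta^j$ if $x(y_i)=a_i$ for $i\le j$ and $\|x\|\le|t|$. Note that $x$ fits $\theta(x)$.

For each $\alpha$, choose $x_\alpha\in K$ with $\theta(x_\alpha)\in\operatorname{supp}\psi_\alpha$ if this is possible. Failing that, choose an $x_\alpha$ which fits some point of $\operatorname{supp}\psi_\alpha$. If this too is impossible, let $x_\alpha=0$. Define
$$Rf=\sum_\alpha f(x_\alpha)\,\psi_\alpha\circ\theta .$$
This is a finite rank contraction for $|\cdot|_K$. If $\psi_\alpha(\theta(x))\ne0$, then the first choice was possible, so $|f_i(x_\alpha)-f_i(x)|\le2^{-j}$. Hence $|Rf_i-f_i|_K\le2^{-j}$.

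Finally, let $f\in\overline W_n$. For $l\ge j$ and $g_1,\dots,g_j\in G_j$, put
$$\theta'=(y_1,\dots,y_j,h_l,g_1,\dots,g_j),\qquad g=\sum_\alpha f(x_\alpha)\,\psi_\alpha\circ\theta'\in H_j .$$
Suppose that $\psi_\alpha(\theta'(x))\ne0$. A norm preserving extension of $x|_{Y_l}$ fits $\theta'(x)$, so $x_\alpha$ fits some point of $\operatorname{supp}\psi_\alpha$. That point is within $2^{-j}$ of $\theta'(x)$, and $h_l(x)\le\|x\|$. Therefore $x_\alpha\in N_j(x)$. Thus (7) holds, and $g\in W_{n+1}$. Letting $l\to\infty$ and $g_i\to f_i$ pointwise, we obtain $Rf\in\overline W_{n+1}$. So $R$ is admissible. ∎

**Proof of theorem 4(d).** Suppose that $l_1\not\hookrightarrow Y'$. Use the scale of $Y$ if $Y''$ has the metric approximation property, and the scale of proposition 15 if $Y'$ is separable. In both cases $Y$ embeds in $E=E(W)$, we have $l_1\not\hookrightarrow E$, and (S) and (A) hold. Hence $E''=E(\overline W)$ has the bounded approximation property, and $E$ is $Q$-reflexive by corollary 13. ∎

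**Example 16.** Let $E$ be obtained from the scale of $l_2$. Each $W_n$ is uniformly separable, so $E$ is separable by proposition 6. It is polynomially reflexive and contains $l_2$. Thus Farmer's condition is not necessary, and neither polynomial reflexivity nor $Q$-reflexivity passes to subspaces. By contrast, no polynomially reflexive space has a quotient isomorphic to an $l_p$ ([1], [16]).

**Remarks.** (a) If $Y''$ has the RNP and the approximation property, then $l_1\not\hookrightarrow Y'$ and $Y''$ has the metric approximation property [10, chapters VII and VIII]. So these two hypotheses of [3] already suffice to embed $Y$ in a $Q$-reflexive space. This applies to the classical James space. It also applies to the James tree space [21], so a $Q$-reflexive space need not be an Asplund space.

(b) By theorem 4(d), every space with separable bidual embeds in a $Q$-reflexive space. By [20], every separable Banach space is isomorphic to $Y''/Y$ for some $Y$ with separable bidual. It therefore embeds in $E''/E$ for some $Q$-reflexive $E$. Taking this space to be $l_1$, we see that the bidual of a $Q$-reflexive space need not be $Q$-reflexive.

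(c) Any absolutely convex weakly compact subset of $B_{C(K)}$ may be used to generate a scale. Hence every weakly compact operator into $C(K)$ factors through a polynomially reflexive space.

(d) Parts (a), (b) and (c) of theorem 4 involve no separability or approximation hypothesis. We do not know whether the additional hypothesis in (d) can be removed. It is used only to make ${}^tJ_d$ surjective.

We give $\mathcal H_b(E)$ the topology of uniform convergence on bounded sets, and its duals the strong topology.

**Proposition 17.** *For the spaces $E$ constructed in theorem 4(a) and (d), the mappings ${}^tJ_d$ induce an isomorphism $\mathcal H_b(E)''\cong\mathcal H_b(E'')$. In particular, every reflexive Banach space is isometric to a subspace of a Banach space $E$ for which $\mathcal H_b(E)$ is reflexive.*

**Proof.** Taylor expansion identifies $\mathcal H_b(E)$ with the Fréchet space of sequences $(P_d)$, $P_d\in\mathcal P({}^dE)$, such that $\sum_dr^d\|P_d\|<\infty$ for all $r>0$. Its bidual is the space formed in the same way from the spaces $\mathcal P({}^dE)''$ ([23], [13]). It is thus enough to have $\|J_d\|\le1$ and $\|J_d^{-1}\|\le\lambda^d$ for some $\lambda$. In case (a), $J_d$ is a surjective isometry. In case (d) the bound is given by corollary 13, whose proof applies to any equivalent norm on $E$. ∎
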